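\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Evolving Lorentzian wormholes supported by flowing phantom matter:\\ the complete range of constant state parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine all constant state parameters $\omega_r=p_r/\rho$ and $\omega_l=p_l/\rho$ for which one anisotropic fluid supports an asymptotically flat evolving Morris--Thorne wormhole in Einstein gravity. The scale factor and the redshift and shape functions are arbitrary, and the fluid may move radially. The known solutions have zero redshift function and lie on the line $1+\omega_r+2\omega_l=0$. We prove that for phantom matter, $\omega_r<-1$, wormholes exist if and only if $1+\omega_r+2\omega_l\geq0$. For $\omega_r>1$ the inequality is reversed, for $0<\omega_r\leq1$ only the line is allowed, and for $-1\leq\omega_r\leq0$ there are no wormholes. Each allowed point off the line carries a two-parameter family of new solutions. They have a nonconstant redshift function, expand with constant velocity and are future geodesically complete. The phantom wormholes on the line have infinite Bondi mass, whereas the new ones have finite Bondi mass precisely when $4\omega_l>1-\omega_r$.
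\end{abstract}
\maketitle

\section{Introduction}

Traversable wormholes have been studied intensively since the work of Morris and Thorne~\cite{MT}. A passage between two asymptotically flat regions requires a violation of the null energy condition~\cite{MT,FSW}, which makes phantom matter a natural source~\cite{phantom}. Time-dependent wormholes are usually obtained by inserting a scale factor into the static metric~\cite{evolving}. In most constructions the geometry is chosen first, and the matter is read off from the field equations.

Cataldo, del Campo, Crisostomo, Salgado and Labra\~na~\cite{C08} prescribed the matter instead. They took radial and lateral pressures $p_r=\omega_r\rho$ and $p_l=\omega_l\rho$ with constant state parameters, set the redshift function to zero, and found a family of linearly expanding wormholes. This family exists only if
\begin{equation}\label{line}
1+\omega_r+2\omega_l=0 ,
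\end{equation}
and in the phantom case its mass diverges at infinity. It has been extended to a cosmological constant~\cite{C09}, to other dimensions~\cite{C11} and to two fluids~\cite{C12}, always with zero redshift function and with the anisotropic fluid at rest. Static wormholes are less restricted. By analytical and numerical means, Gonz\'alez et al.~\cite{GGMZ} found static phantom wormholes of finite mass for $\omega_r<-1$ and $2\omega_l>-\omega_r$.

If the fluid is at rest, the off-diagonal Einstein equation forbids a redshift function in an evolving wormhole~\cite{C11}. Anchordoqui et al.~\cite{ATTP} avoided this by admitting an energy flux, but they chose the redshift function by hand and did not impose equations of state on the two pressures. Self-similar wormholes are known for other sources: numerically for non-phantom dark energy in a Friedmann background~\cite{MHC}, analytically for a ghost scalar field~\cite{Maeda}, and numerically for negative-energy null dust~\cite{Koga}.

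In this paper we keep the matter model and the general metric of Ref.~\cite{C08}, but we leave the redshift function free and let the fluid move radially. We find exactly which pairs $(\omega_r,\omega_l)$ admit an asymptotically flat evolving wormhole, and which admit one of finite Bondi mass. The answer is given in Table~\ref{table}. For phantom matter, the line~(\ref{line}) turns out to be the edge of a two-dimensional region of solutions. We reduce the problem to ordinary differential equations by the homothetic method for tilted fluids~\cite{GNU}, and we control the solutions globally by analytical estimates.

The paper is arranged as follows. Section II specifies the geometry and the matter. Section III gives the field equations. In Sec.~IV we exclude the forbidden state parameters, construct the wormholes for all the others and describe their properties. The signature is $(-+++)$, the speed of light is unity, $\kappa=8\pi G$, and there is no cosmological constant. The letter $c$ denotes positive constants which may change from line to line.

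\section{Evolving Lorentzian wormholes}

\subsection{Characterization of an asymptotically flat evolving wormhole}

The evolving Morris--Thorne metric is
\begin{equation}\label{MTmetric}
ds^2=-e^{2\Phi(r)}dt^2+a(t)^2\left(\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2\right).
\end{equation}
We put $N=e^\Phi$ and cover both sides of the throat with one coordinate $x$, defined by $N\,dx=\pm dr/\sqrt{1-b/r}$. Then
\begin{equation}\label{metric}
ds^2=-N(x)^2dt^2+a(t)^2\left(N(x)^2dx^2+r(x)^2d\Omega^2\right).
\end{equation}
The two sides need not be mirror images. The areal radius is $R=ar$, and the Misner--Sharp mass $m$~\cite{MS} is given by
\begin{equation}\label{Mdef}
M\equiv\frac{2Gm}{R}=1-\nabla^\mu R\,\nabla_\mu R=1+\frac{r^2\dot a^2-r'^2}{N^2},
\end{equation}
where a dot means $d/dt$ and a prime means $d/dx$. We call~(\ref{metric}) an asymptotically flat evolving wormhole if it meets three conditions.

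Constraint 1: $N$ and $r$ are smooth and positive on an interval $x_-<x<x_+$, and $a$ is smooth, positive and not constant.

Constraint 2: At both ends, $x\to x_\pm$, we have $r\to\infty$ and $\Phi$ has a finite limit.

Constraint 3: At both ends $M\to0$ for each $t$.

In the static case $M=b/r$, so Constraint 3 is the invariant form of the usual flatness condition. The wormholes of Ref.~\cite{C08} obey all three constraints.

The constraints already fix the scale factor. By~(\ref{Mdef}), the values of $M$ at two times differ by $r^2[\dot a(t_1)^2-\dot a(t_2)^2]/N^2$. This must tend to zero while $r/N\to\infty$, so $\dot a$ is a nonzero constant. Reversing and shifting $t$ if necessary, and rescaling $x$ and $r$, we may therefore set
\begin{equation}\label{linear}
a(t)=t,\qquad 0<t<\infty .
\end{equation}
The vector $t\partial_t$ is then a homothety.

\subsection{The matter source}

Let $e_{\hat t}=N^{-1}\partial_t$ and $e_{\hat x}=(tN)^{-1}\partial_x$. The fluid has an arbitrary smooth radial rapidity $\psi(t,x)$ relative to this frame. Its four-velocity $U$ and its radial direction $Z$ are
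\[
U=\cosh\psi\,e_{\hat t}+\sinh\psi\,e_{\hat x},\qquad
Z=\sinh\psi\,e_{\hat t}+\cosh\psi\,e_{\hat x}.
\]
The energy--momentum tensor is
\begin{equation}\label{T}
T_{\mu\nu}=(\rho+p_l)U_\mu U_\nu+p_l\,g_{\mu\nu}+(p_r-p_l)Z_\mu Z_\nu,\qquad
p_r=\omega_r\rho,\quad p_l=\omega_l\rho .
\end{equation}
There is no heat flux in the rest frame of the fluid. We assume that the fluid fills the spacetime, so that $\rho$ never vanishes, but we assume nothing about the sign of $\rho$. As in Refs.~\cite{phantom,C08}, phantom matter means $\omega_r<-1$.

For $\omega_r\neq-1$ it is convenient to use the parameters
\begin{equation}\label{par}
\beta=\frac{1-\omega_r}{1+\omega_r},\qquad K=-\frac{2\omega_l}{1+\omega_r}.
\end{equation}
The line~(\ref{line}) is $K=1$. Also, $\beta<0$ means $|\omega_r|>1$, and $\beta<1$ means $\omega_r<-1$ or $\omega_r>0$.

\section{Einstein field equations for the evolving wormholes}

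We define
\begin{equation}\label{vars}
h=\frac{r'}{r},\qquad q=\Phi',\qquad y=\frac{N^2}{r^2},
\qquad\text{so that}\qquad y'=2(q-h)y,\quad M=1+\frac{1-h^2}{y}.
\end{equation}
The $(t,x)$ plane has Gaussian curvature $-q'/(tN)^2$, and
\begin{equation}\label{hess}
\frac{(tN)^2}{R}\left(\nabla_{\hat t}\nabla_{\hat t}R,\ \nabla_{\hat t}\nabla_{\hat x}R,\ \nabla_{\hat x}\nabla_{\hat x}R\right)
=\left(-hq,\ -q,\ h'+h^2-hq-1\right).
\end{equation}
Together with $M/R^2$, these quantities are the independent components of the Riemann tensor. The $\hat t\hat t$, $\hat t\hat x$, $\hat x\hat x$ and angular Einstein equations are
\begin{align*}
y+3-3h^2-2h'+2hq&=\kappa(tN)^2\left[(\rho+p_r)\cosh^2\psi-p_r\right],\\
2q&=-\kappa(tN)^2(\rho+p_r)\sinh\psi\cosh\psi,\\
h^2-1-y+2hq&=\kappa(tN)^2\left[(\rho+p_r)\sinh^2\psi+p_r\right],\\
q'+h'+h^2-1&=\kappa(tN)^2p_l .
\end{align*}
Now we introduce
\begin{equation}\label{ndef}
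n=-\tfrac12\kappa(\rho+p_r)R^2,\qquad \chi=2\psi,\qquad z=e^{\chi},\qquad A=\cosh\chi+h\sinh\chi .
\end{equation}
The four equations are then equivalent to
\begin{align}
q&=\tfrac12\,ny\sinh\chi,\label{E1}\\
h'&=1-h^2+nyA,\label{E2}\\
M&=n(A-\beta),\label{E3}\\
q'+2hq&=ny(K-\cosh\chi).\label{E4}
\end{align}
Equations~(\ref{E1}) and~(\ref{E2}) come from the $\hat t\hat x$ equation and the sum of the $\hat t\hat t$ and $\hat x\hat x$ equations. They hold also for $\omega_r=-1$, in which case $n=0$. For $n\neq0$ they show that $n$ and $\chi$ depend on $x$ alone. The system is invariant under the reflection $x\to-x$, $(h,q,\chi)\to(-h,-q,-\chi)$.

Using only~(\ref{vars}),~(\ref{E1}) and~(\ref{E2}), we obtain the mass equation
\begin{equation}\label{Mp}
M'=-n\left[2h\cosh\chi+(1+h^2)\sinh\chi\right]=-n\left[2hz+(h-1)^2\sinh\chi\right]
\end{equation}
and the two null Raychaudhuri equations
\begin{equation}\label{Ray}
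\Theta_\pm'=\frac{n\,z^{\pm1}e^{\pm x}}{r},\qquad
\Theta_\pm\equiv\frac{(h\mp1)\,r\,e^{\pm x}}{N^2}.
\end{equation}

The equations of motion of the fluid are
\begin{align}
(n\sinh\chi)'&=2n\,(K-\cosh\chi-q\sinh\chi),\label{F1}\\
[n(\cosh\chi-\beta)]'&=-2n\,(\sinh\chi+q\cosh\chi+Kh).\label{F2}
\end{align}
Indeed, since $n\sinh\chi=2q/y$, Eq.~(\ref{F1}) is the same as~(\ref{E4}). Given~(\ref{E1}),~(\ref{E2}),~(\ref{Mp}) and~(\ref{F1}), Eq.~(\ref{F2}) is the same as $[M-n(A-\beta)]'=0$. Thus the Einstein equations are equivalent to~(\ref{E1}),~(\ref{E2}),~(\ref{F1}) and~(\ref{F2}), with~(\ref{E3}) imposed at one point.

The linear system~(\ref{F1})--(\ref{F2}) for $n'/n$ and $\chi'$ has determinant $-\Delta$, where $\Delta=1-\beta\cosh\chi$. It gives
\begin{align}
\Delta\,\frac{n'}{n}&=-2\left[q+K(h\cosh\chi+\sinh\chi)\right],\label{np}\\
\Delta\,(\chi'+2)&=2K(A-\beta)+2\beta q\sinh\chi .\label{chip}
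\end{align}
Finally, Eq.~(\ref{F1}) shows that
\begin{equation}\label{zero}
\chi'=2(K-1)\qquad\text{wherever }\chi=0 .
\end{equation}
This explains the restriction~(\ref{line}): the fluid can be at rest everywhere only if $K=1$.

\section{Wormhole solutions}

\subsection{The throat and the ends}

Consider any solution obeying Constraints 1--3. As $x\to x_+$ we have $y\to0$, so $h^2-1=y(1-M)$ is positive and tends to zero. Since $r\to\infty$, it follows that $h>1$ near this end and $h\to1$. With $h$ bounded, $r$ can diverge only if $x_+=\infty$. From $h>1$ we get $r\geq ce^x$, and hence, as $x\to\infty$,
\begin{equation}\label{ends}
y=O(e^{-2x}),\qquad 0<h-1=O(y),\qquad re^{-x}\to\text{const}>0 .
\end{equation}
The reflected statements hold at $x_-=-\infty$, where $h\to-1$.

The function $\Theta_+$ is negative near $x=-\infty$. Near $x=+\infty$ it equals $(1-M)e^x/[(h+1)r]$, which has a finite positive limit. By~(\ref{Ray}), $n$ must be positive somewhere; this is the usual topological censorship argument~\cite{FSW}. Therefore $\omega_r\neq-1$ and, because $\rho$ has no zeros, $n>0$ everywhere. The convergence of $\Theta_+$ also gives
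\begin{equation}\label{flux}
\int^\infty nz\,dx<\infty .
\end{equation}
At a zero of $h$, Eq.~(\ref{E2}) reads $h'=1+ny\cosh\chi>0$. So there is exactly one throat, and it satisfies the flaring-out condition.

\subsection{Geometries with $K\leq1$}

We show that for $K\leq1$ the redshift function must be constant. Put
\[
W=-r^2q=\tfrac14N^2n\,(z^{-1}-z).
\]
By~(\ref{E4}), $W'=N^2n(\cosh\chi-K)\geq0$. Suppose that $W(x_1)>0$. Then $W\geq W(x_1)$ and $z<1$ for all $x\geq x_1$, and there
\begin{equation}\label{Wgrow}
\frac{W'}{W}\geq\frac{4(\cosh\chi-1)}{z^{-1}-z}=\frac{2(1-z)}{1+z}\geq2-4z .
\end{equation}
Since $N$ is bounded, $nz\geq cWz^2$. Thus~(\ref{flux}) gives $\int^\infty Wz^2dx<\infty$, and in particular $\int^\infty z^2dx<\infty$. The Cauchy--Schwarz inequality yields $\int_{x_1}^xz\,dx=O(\sqrt x)$, so~(\ref{Wgrow}) implies $W\geq ce^x$. A second use of the same inequality gives
\[
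\int^\infty z\,dx\leq\left(\int^\infty Wz^2dx\right)^{1/2}\left(\int^\infty\frac{dx}{W}\right)^{1/2}<\infty .
\]
Now~(\ref{Wgrow}) improves to $W\geq ce^{2x}$. By~(\ref{ends}) this means $q\leq-c$ for large $x$, so $\Phi\to-\infty$, contrary to Constraint 2.

Hence $q\geq0$ everywhere, and by reflection also $q\leq0$. So $q=\chi=0$, and~(\ref{E4}) forces $K=1$. \emph{There are no wormholes with $K<1$.}

For $K=1$ we rescale $t$ and $r$ so that $N=1$. Equation~(\ref{E3}) becomes $M=n(1-\beta)$. Since $M=1+1/y>0$ at the throat, we need $\beta<1$. Then~(\ref{Mp}) integrates to $M=\mu r^{-2/(1-\beta)}$ with $\mu>0$, that is,
\begin{equation}\label{old}
r'^2=1+r^2-\mu\,r^{-(1+\omega_r)/\omega_r},\qquad \omega_r<-1\ \text{ or }\ \omega_r>0 .
\end{equation}
The right-hand side increases with $r$ and has one simple zero, so these solutions do obey Constraints 1--3. They are the wormholes of Ref.~\cite{C08}. \emph{They are the only wormholes with $K=1$}, even when a redshift function and a radial flow are allowed.

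\subsection{Geometries with $K>1$ and $-1<\omega_r\leq1$}

Here $\beta\geq0$. By~(\ref{zero}), $\chi$ does not vanish identically, and after a reflection we may suppose that it is positive somewhere. By~(\ref{zero}) again, it stays positive for all larger $x$.

For large $x$ we also have $h>1$, so $M'<0$ by~(\ref{Mp}). Since $M\to0$, this gives $M>0$, and then $A>\beta$ by~(\ref{E3}). As $q>0$, the right-hand side of~(\ref{chip}) is positive. Therefore $\Delta$ keeps a fixed sign for large $x$.

If $\Delta<0$, then $\chi'<-2$, and $\chi$ cannot stay positive. If $\Delta>0$, then $\Delta\leq1$ and
\[
\Delta\,\chi'\geq2(A-\beta)-2\Delta=2\left[(1+\beta)(\cosh\chi-1)+h\sinh\chi\right]\geq2(e^\chi-1).
\]
Thus $\chi'\geq2(e^\chi-1)$, and $\chi$ diverges at a finite $x$. Both alternatives are impossible, so \emph{there are no wormholes in this range.}

\subsection{Evolving wormhole geometries with $K>1$ and $|\omega_r|>1$}\label{exist}

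In the remaining range $\beta<0$, so $\Delta>|\beta|\cosh\chi>0$. The relations $\Phi'=q$ and $r'=hr$, with~(\ref{E1}),~(\ref{E2}),~(\ref{np}) and~(\ref{chip}), form a regular analytic system for $(\Phi,\ln r,h,\ln n,\chi)$. Each of its solutions which obeys~(\ref{E3}) at one point solves the Einstein equations.

We first prove that \emph{if such a solution has $h\geq0$ and $\chi\geq0$ at some point, then it exists for all larger $x$ and has an asymptotically flat end.} Take that point to be $x=0$, and consider $x>0$ in the maximal interval of existence.

By~(\ref{E2}) and~(\ref{zero}), $h$ and $\chi$ each have a positive derivative where they vanish. Both are therefore positive. Hence $A\geq1$ and $M=n(A-\beta)>0$. Equation~(\ref{Mp}) gives
\[
M'\leq-nhA=-\frac{hA}{A-\beta}\,M\leq-\frac{h}{1-\beta}\,M ,
\]
while~(\ref{E2}) gives $h'\geq1-h^2$ and so $h\geq\tanh x$. Integrating these inequalities, we find
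\begin{equation}\label{bounds1}
r\geq r(0)\cosh x,\qquad 0<M\leq M(0)\left(\frac{r(0)}{r}\right)^{1/(1-\beta)} .
\end{equation}

Next, $\Theta_-$ is positive at $x=0$ and increases by~(\ref{Ray}). Thus $N^2\leq c(h+1)re^{-x}$, and with~(\ref{bounds1}) this gives $y\leq c(h+1)e^{-2x}$. On the other hand, $M>0$ means $h^2-1<y$. Dividing by $h+1$, we get $h-1<ce^{-2x}$. So $h$ is bounded, and
\begin{equation}\label{bounds2}
y\leq ce^{-2x},\qquad 0\leq2q\leq ny\cosh\chi\leq nyA\leq yM\leq ce^{-2x}.
\end{equation}
Because $h$ and $q$ are bounded and $\Delta>|\beta|\cosh\chi$, Eqs.~(\ref{np}) and~(\ref{chip}) bound $n'/n$ and $\chi'$. None of the five variables can diverge at a finite $x$, so the solution extends to $x=\infty$. By~(\ref{bounds1}) and~(\ref{bounds2}), $r\to\infty$, $M\to0$ and $\Phi$ converges. This proves the assertion.

We now place the throat at $x=0$ and choose there
\begin{equation}\label{data}
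\Phi=0,\qquad r=V,\qquad h=0,\qquad \chi=\chi_0,\qquad n=\frac{1+V^2}{\cosh\chi_0-\beta}.
\end{equation}
These data satisfy~(\ref{E3}) for every $V>0$. The throat has areal radius $Vt$ at proper time $t$, so $V$ is its expansion velocity.

For $\chi_0=0$ the solution is reflection symmetric, by uniqueness, and the assertion just proved supplies both ends. This solution has $h,\chi>0$ at $x=1$ and $h,\chi<0$ at $x=-1$. By continuous dependence on the data, the same inequalities hold for all sufficiently small $|\chi_0|$. Applying the assertion at $x=1$, and its reflection at $x=-1$, we again obtain two asymptotically flat ends. In these asymmetric wormholes the fluid streams through the throat.

Collecting the four subsections, we arrive at the main result.

\medskip
\noindent\textbf{Theorem.} \emph{The Einstein equations with the source~(\ref{T}), $\rho$ nowhere zero, have a solution~(\ref{metric}) obeying Constraints 1--3 if and only if one of the following holds:}

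\emph{(a) $1+\omega_r+2\omega_l=0$, with $\omega_r<-1$ or $\omega_r>0$;}

\emph{(b) $\omega_r<-1$ and $1+\omega_r+2\omega_l>0$;}

\emph{(c) $\omega_r>1$ and $1+\omega_r+2\omega_l<0$.}

\noindent\emph{In case (a) the solutions are exactly those of Eq.~(\ref{old}). In cases (b) and (c) there is exactly one reflection-symmetric wormhole for each throat velocity $V>0$, and these belong to a two-parameter family of wormholes labelled by $(V,\chi_0)$.}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$\omega_r$ & $\rho$ & Wormholes exist if and only if & Finite Bondi mass is possible if and only if\\
\hline
$\omega_r<-1$ & $>0$ & $1+\omega_r+2\omega_l\geq0$ & $1+\omega_r+2\omega_l>0$ and $4\omega_l>1-\omega_r$\\
\hline
$-1\leq\omega_r\leq0$ & -- & never & --\\
\hline
$0<\omega_r\leq1$ & $<0$ & $1+\omega_r+2\omega_l=0$ & $1+\omega_r+2\omega_l=0$\\
\hline
$\omega_r>1$ & $<0$ & $1+\omega_r+2\omega_l\leq0$ & $1+\omega_r+2\omega_l<0$\\
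\hline
\end{tabular}
\caption{State parameters that support an asymptotically flat evolving wormhole. The last column is derived in item (iv) below.\label{table}}
\end{table}

\subsection{Properties of the solutions}

(i) Since $n>0$, the phantom wormholes have positive energy density,
\[
\kappa\rho=-\frac{2n(x)}{(1+\omega_r)\,t^2r(x)^2}.
\]
They also have $p_l>0$ and $\rho+p_r+2p_l\geq0$. Among the inequalities in the weak and strong energy conditions, only $\rho+p_r\geq0$ fails.

An isotropic fluid, $\omega_l=\omega_r$, satisfies none of (a)--(c), so it cannot support a wormhole of this class. This is an evolving counterpart of the static no-go theorem of Ref.~\cite{BBS}. The isotropic wormholes of Ref.~\cite{MHC} are not affected, since their ends are cosmological.

(ii) Near the throat of a symmetric solution, with $n_0=(1+V^2)/(1-\beta)$, the field equations give
\[
r=V+\frac{V^2+n_0}{2V}\,x^2+O(x^4),\qquad
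\Phi=\frac{(K-1)n_0}{2V^2}\,x^2+O(x^4),\qquad
\psi=(K-1)x+O(x^3).
\]
The redshift function has its minimum at the throat, and the fluid moves outwards on both sides. At the throat the fluid expands at the rate $1/t$ laterally and $(1+\psi')/t=K/t$ radially. Thus $K-1$ measures its shear, which was absent in Ref.~\cite{C08}.

(iii) For the solutions of Sec.~\ref{exist}, Eqs.~(\ref{hess}),~(\ref{E2}),~(\ref{E4}) and~(\ref{bounds2}) show that all orthonormal components of the Riemann tensor are $O(t^{-2}e^{-2|x|})$. These wormholes are therefore also asymptotically flat in the sense used in Ref.~\cite{C08}, namely that the curvature vanishes at spatial infinity.

(iv) Let us find the total mass. The outgoing radial light rays are the curves $u\equiv te^{-x}=\text{const}$. By~(\ref{ends}), the metric approaches the Milne form of flat spacetime, where $u$ is proportional to the retarded time. The Bondi mass is the limit of $m$ along these rays~\cite{MS}:
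\begin{equation}\label{Bondi}
2G\,m_B(u)=u\lim_{x\to\infty}\left(re^{-x}\right)\left(e^{2x}M\right).
\end{equation}
For the solutions~(\ref{old}) we have $M\propto r^{-(1+\omega_r)/\omega_r}$. Their Bondi mass is finite for $0<\omega_r\leq1$ and infinite for $|\omega_r|>1$.

Now take any wormhole with $K>1$ and $\beta<0$. By~(\ref{zero}), $\chi$ has at most one zero. So $q$ has a fixed sign near the end, and it is absolutely integrable because $\Phi$ converges. Put
\[
Y=n(z-\beta)>0,\qquad \sigma=\frac{z}{z-\beta}\in(0,1),\qquad S(x)=\int_0^x\sigma\,dx .
\]
The sum of~(\ref{F1}) and~(\ref{F2}) is
\[
\frac{Y'}{Y}=-2\sigma-2q\sigma-\frac{2K(h-1)}{z-\beta}.
\]
The last two terms are integrable, so $Y=[Y_0+o(1)]e^{-2S}$ for some constant $Y_0>0$. Equations~(\ref{E3}) and~(\ref{Mp}) can be written as
\[
M=Y+\frac{2(h-1)}{y}\,q,\qquad -M'=2h\sigma Y+\frac{2(h-1)^2}{y}\,q .
\]
If $S$ were bounded, $Y$ would have a positive limit. The first relation, with $M\to0$ and~(\ref{ends}), would then keep $|q|$ away from zero, which is impossible. Thus $S\to\infty$. Integrating the second relation from $x$ to $\infty$ gives $M=[Y_0+o(1)]e^{-2S}+o(e^{-2x})$. Since $S\leq x$, we conclude that
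\begin{equation}\label{massformula}
e^{2x}M=[Y_0+o(1)]\exp\left(2|\beta|\int_0^x\frac{dx}{z+|\beta|}\right).
\end{equation}
The Bondi mass is finite exactly when this integral converges.

If $\chi<0$ near the end, then $z<1$ and the integral diverges. If $\chi>0$ near the end, Eq.~(\ref{chip}) takes the form $\chi'=2F(z)+\epsilon(x)$, where
\[
F(z)=\frac1\Delta\left[\left(K-\frac{|\beta|}{2}\right)z+K|\beta|-1-\frac{|\beta|}{2z}\right],\qquad
\epsilon=\frac{2[K(h-1)+\beta q]\sinh\chi}{\Delta}.
\]
Here $\epsilon$ is absolutely integrable, and $\Delta/z$ lies between two positive constants for $z\geq1$. There are two cases.

If $2K\leq|\beta|$, then $F\leq c/z$, so $z'\leq c+\epsilon z$. Hence $z=O(x)$, and the integral diverges.

If $2K>|\beta|$, the bracket in $F$ equals $(K-1)(1+|\beta|)>0$ at $z=1$, and its derivative is at least $K-|\beta|/2>0$. Hence $F\geq c$ for all $z\geq1$. So $\chi$ grows linearly, and the integral converges.

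The solutions of Sec.~\ref{exist} flow outwards near both ends. \emph{Their Bondi masses are therefore finite if and only if $2K>|\beta|$, and for $2K\leq|\beta|$ no wormhole with $|\omega_r|>1$ has an end of finite Bondi mass.} The condition $2K>|\beta|$ is automatic in case (c), where $|\beta|<1$. In the phantom case (b) it reads
\begin{equation}\label{threshold}
4\omega_l>1-\omega_r .
\end{equation}
When it holds, $m_B$ is positive and proportional to $u$. The mass grows because the fluid approaches the speed of light and carries negative energy to null infinity.

For example, for $\omega_r=-2$ the solutions of Ref.~\cite{C08} require $\omega_l=1/2$. Wormholes in fact exist for every $\omega_l\geq1/2$, and they have finite Bondi mass for $\omega_l>3/4$. The phantom region of finite Bondi mass strictly contains the region $2\omega_l>-\omega_r$ of the static solutions of Ref.~\cite{GGMZ}.

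(v) All wormholes in the Theorem are future causally geodesically complete. Consider a future-directed geodesic with affine parameter $\lambda$ and squared tangent $-\varepsilon$, where $\varepsilon=0$ or $1$. Since $t\partial_t$ is a homothety,
\[
N^2t\,\frac{dt}{d\lambda}=\text{const}+\varepsilon\lambda .
\]
The function $N$ lies between two positive constants. Thus $t$ and $dt/d\lambda$ stay bounded on finite intervals of $\lambda$, and so does the spatial velocity, since the curve is causal. The slices $t=\text{const}$ are complete, so the geodesic can be continued indefinitely. Towards the past, $\rho\propto t^{-2}$ produces a curvature singularity at $t=0$, as it does for the solutions~(\ref{old}).

(vi) The wormholes are traversable at all times. A traveller with constant radial speed $v\leq1$ relative to $e_{\hat t}$ follows $x=\pm v\ln t+\text{const}$, and so reaches every value of $x$ in either direction. At the throat of a symmetric solution, the radial and lateral tidal accelerations per unit length have the magnitudes
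\[
\frac{(K-1)\,n_0}{V^2t^2}\qquad\text{and}\qquad\frac{v^2}{1-v^2}\,\frac{n_0}{V^2t^2}\qquad(v<1),
\]
by~(\ref{hess}). Along a journey between two fixed values of $x$, self-similarity makes the traveller's acceleration $O(1/t)$ and the tidal accelerations $O(1/t^2)$. The Morris--Thorne bounds of one Earth gravity are thus met by every such journey that starts late enough.

\section{Conclusions}

We have found all constant state parameters for which a single anisotropic fluid supports an asymptotically flat wormhole with the evolving metric~(\ref{MTmetric}). The relation $1+\omega_r+2\omega_l=0$ of the earlier solutions is the condition for the fluid to stay at rest. Once the fluid may flow, phantom wormholes exist precisely for $1+\omega_r+2\omega_l\geq0$. Those off the line can have finite Bondi mass, precisely when $4\omega_l>1-\omega_r$. Expansion with constant velocity, on the other hand, is forced by asymptotic flatness for this metric, whatever the source.

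The new solutions are defined by a regular system of ordinary differential equations and are not given in closed form. The nonexistence statements concern the metric~(\ref{MTmetric}) and not every spherically symmetric spacetime. We have not determined the full range of the asymmetry parameter $\chi_0$, and we make no claim about stability.

\end{document}
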